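\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}

\newcommand{\mg}{\mathbb{G}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\mq}{\mathbb{Q}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\ma}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

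\title{On the Arithmetic of $\mg$-Solenoids\\ Existence of Delone Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedetti and Gambaudo described a $\mg$-solenoid as a projective limit of branched manifolds modeled on the Lie group $\mg$. We prove that, when $\mg$ is a real algebraic group or a cover of one, the whole projective system can be defined over a single number field, after an arbitrarily small change of the action that keeps the leaves and the transverse invariant measures. No arithmetic assumption is made on $\mg$. In fact such a group carries a solenoid, or a Delone set of finite local complexity, if and only if its Lie algebra has a basis with algebraic structure constants. The number field cannot be reduced in general, and the Sadun--Williams fibration theorem fails already for the Heisenberg group. Among all connected Lie groups, only countably many local isomorphism classes carry a solenoid, but there the criterion above fails in both directions.
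\end{abstract}

\section{$\mg$-solenoids and their return times}

Throughout, $\mg$ is a connected Lie group of positive dimension, with Lie algebra $\fg$ and a left invariant Riemannian distance. We write $|g|$ for the distance from $e$ to $g$, and $B_r=\{|g|<r\}$.

A {\it $\mg$-solenoid} is a nonempty compact metrizable space $M$ with a free continuous right $\mg$-action that admits a {\it transversal}. This is a compact totally disconnected set $T\subset M$ meeting every orbit (or {\it leaf}), such that:
\begin{itemize}
\item[(1)] for some $\epsilon_0>0$, the map $(t,g)\mapsto tg$ is a homeomorphism from $T\times B_{\epsilon_0}$ onto an open set;
\item[(2)] for each $g\in\mg$, the set $\{t\in T: tg\in T\}$ is open in $T$.
\end{itemize}
This is the notion of \cite{BG}, with $T$ a finite union of compact open verticals. Put $X_t=\{g: tg\in T\}$. The elements of $F=\bigcup_{t\in T}X_t$ are the {\it return times}. We use three consequences of the definition.
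\begin{itemize}
\item[(3)] {\it Finiteness.} The set $F$ is locally finite. Indeed, if $g_n\in X_{t_n}$ and $(t_n,g_n)\to(t,g)$, then for large $n$ we have $g\in X_{t_n}$ by (2), and so $g_n=g$ by (1). Hence $X_t\cap B_R$ is locally constant in $t$, for every $R$.
\item[(4)] {\it Relative density.} The map $T\times\mg\to M$ is open, so we can fix $r\geq\epsilon_0$ with $M=TB_r$. Then $X_tB_r=\mg$, and any two points of $X_t$ are joined by a chain in $X_t$ with steps shorter than $3r$. Thus $F$ and $F\cap B_{3r}$ generate the same group.
\item[(5)] {\it Return cocycle.} Choose a bounded Borel map $b:M\to\mg$ with $xb(x)^{-1}\in T$, and set $c(x,g)=b(x)\,g\,b(xg)^{-1}\in F$. Then $c(x,gh)=c(x,g)c(xg,h)$, and $c$ takes finitely many values when $g$ stays in a compact set. The same construction works in the universal cover $\tilde\mg$, where the preimage of $F$ is locally finite.
\end{itemize}

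A {\it transverse invariant measure} is a finite measure on $T$ preserved by all the partial maps $t\mapsto tg$. An {\it $\epsilon$-deformation} of $M$ is a second solenoid action on $M$, with the same leaves and the same transversal, such that the vector field generated by each unit vector of $\fg$ is changed by at most $\epsilon$.

We call $\mg$ {\it of algebraic type} if there is a covering homomorphism $\pi:\mg\to\bG(\mr)^0$, where $\bG$ is a connected linear algebraic group over $\mr$. If $\bG$ is given a structure over a subfield $K\subset\mr$, we set $\mg_K=\pi^{-1}(\bG(K))$.

Two countable real closed fields will appear. One is $k=\overline{\mq}\cap\mr$. The other is the field $E$ of real numbers definable without parameters in the structure $(\mr,+,\cdot,\exp|_{[0,1]},\sin|_{[0,1]})$. If $\fg_E$ is an $E$-form of $\fg$, we denote by $\mg_{(E)}$ the countable group generated by $\exp\fg_E$.

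\bigskip
\noindent{\sl Examples}
\begin{enumerate}
\item Simply connected nilpotent groups, semisimple groups, simply connected perfect groups and the groups of Euclidean motions are of algebraic type.
\item A free action of a cocompact lattice $\Lambda\subset\mg$ on the Cantor set suspends to a solenoid with return times in $\Lambda$.
\item Let $\Gamma$ be a maximal compact subgroup of $\mg$. The hull of a strongly aperiodic Delone set of finite $\mg$-type in $\mg/\Gamma$ is a solenoid \cite[Theorem 2.4]{BG}. Whether such sets exist for every $\mg$ is left open in \cite[Remark 2.2]{BG}.
\end{enumerate}

\noindent The results come in the following order.

\medskip\noindent$\bullet$ Section 2 constructs solenoids for all groups of algebraic type defined over $k$, unimodular or not.

\noindent$\bullet$ Section 3 proves the converse. A group of algebraic type carries a solenoid if and only if $\fg$ has a $k$-form. For an arbitrary $\mg$, a solenoid forces $\fg$ to have an $E$-form, which leaves only countably many Lie algebras (Theorem \ref{exist}). So the question in Example 3 has a negative answer.

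\noindent$\bullet$ Section 4 contains the main result (Theorem \ref{main}). Up to an $\epsilon$-deformation, every solenoid of a group of algebraic type is a projective limit of branched manifolds with larger and larger faces, all glued by elements of $\mg_K$ for one number field $K$. For arbitrary simply connected groups the same holds over $E$.

\noindent$\bullet$ Section 5 shows that this is optimal. Every real number field $K\neq\mq$ is the smallest possible field for some minimal solenoid of the Heisenberg group, and these solenoids are not Cantor bundles over any manifold (Theorem \ref{sharp}).

\noindent$\bullet$ Section 6 shows that, without the hypothesis of algebraic type, a $k$-form of $\fg$ is neither necessary nor sufficient, already in dimension three. We do not obtain a criterion valid for all connected Lie groups.

\begin{remark}{\rm
The projective limit theorem is \cite[Theorem 4.5]{BG}. Versions for tiling spaces and for transversely Cantor laminations are due to Sadun \cite{Sa}, to Alcalde Cuesta, Lozano Rojo and Macho Stadler \cite{ALM}, and to Lozano Rojo \cite{Lo}. They give no arithmetic information on the gluing maps. For $\mg=\mr^d$, Sadun and Williams \cite{SW} made the return times rational by a small deformation, and deduced that tiling spaces fiber over tori; see also \cite[Section 6.2]{BG}. Theorem \ref{main} extends their deformation to all groups of algebraic type. Hansen \cite[Appendix B]{Han} conjectures an extension of the fibration theorem to tiling spaces of rational nilpotent groups. Theorem \ref{sharp} shows that there is no such extension for hulls of repetitive Delone sets of finite type.}
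\end{remark}

\begin{remark}{\rm
The closest existence theorem is due to Machado \cite{Ma}, who extended Malcev's criterion for lattices: a simply connected nilpotent group contains a uniform approximate lattice if and only if its Lie algebra has a $k$-form. The ``if'' part goes back to Bj\"orklund and Hartnick \cite{BH}. A uniform approximate lattice is a Delone set that is also an approximate subgroup, a condition much stronger than finite local complexity. Theorem \ref{exist} removes that condition as well as nilpotency. Its countability statement extends Winkelmann's theorem on simply connected groups with lattices \cite{Wi}, in the cocompact case. We know of no earlier example of a connected Lie group without Delone sets of finite type.}
\end{remark}

\section{Delone sets: construction of solenoids}

For $F\subset\mg$ locally finite and $C\subset\mg$ compact, let
$$\cX(F,C)=\{X\subset\mg:\ X^{-1}X\subset F,\ XC=\mg\}.$$
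The members of such spaces are the {\it Delone sets of finite type} (or of finite local complexity) in $\mg$. The sets $X_t$ above are examples. The space $\cX(F,C)$ is compact in the Chabauty topology, and $\mg$ acts on it by $X\cdot g=g^{-1}X$. The {\it hull} of $X$ is the closure of its orbit. We call $X$ {\it strongly aperiodic} if the action on the hull is free, and {\it repetitive} if it is minimal.

The sets $X$ containing $e$ form a closed subset of $\{0,1\}^F$, which satisfies (1) and (2). So every nonempty closed invariant subset of $\cX(F,C)$ on which the action is free is a solenoid.

\begin{prop}\label{free}
If $\cX(F,C)$ is nonempty, then $\mg$ contains a repetitive, strongly aperiodic Delone set of finite type. If $\cX(F,C)$ has an invariant probability measure, then so does some $\mg$-solenoid.
\end{prop}

\begin{pf}
The first part follows the method of \cite{ABT}. Let $C\subset B_r$, and join two distinct points of $X\in\cX(F,C)$ when their distance is less than $3r$. These graphs are connected, with uniformly bounded degree. By \cite{AGHR} and compactness, their vertices can be colored with a fixed finite set of colors so that no simple path reads a word $ww$. The sets colored in this way form a compact $\mg$-space.

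The action on this space is free. Suppose that $g\neq e$ preserves a colored set. Choose a vertex $v_0$ minimizing the graph distance $n\geq1$ from $v_0$ to $gv_0$, and a shortest path $v_0,\dots,v_n=gv_0$. By minimality the path $v_0,\dots,v_{n-1},gv_0,\dots,gv_{n-1}$ is simple. It reads a word $ww$, a contradiction.

Now replace each point $x$ of color $j$ by $xP_j$, where $P_j\ni e$ is a set of $j$ points very close to $e$. The clusters can be recognized in the new set. Since $\mg$ has no small subgroups, $xP_j$ determines $x$ and $j$. This embeds the colored space equivariantly in some $\cX(F',C')$, and we take a minimal subset of the image.

For the second part, let $\Lambda$ be a countably infinite group containing $\langle F\rangle$. By \cite{HM} it has a free continuous action on a Cantor set $\Sigma$ preserving a probability measure. Consider the pairs $(X,f)$, where $X\in\cX(F,C)$ and $f:X\to\Sigma$ satisfies $f(y)=f(x)\cdot(x^{-1}y)$. They form a $\mg$-equivariant bundle over $\cX(F,C)$ with fiber $\Sigma$ and structure group $\Lambda$, so they carry an invariant probability measure. The pairs with $e\in X$ form a transversal. If $g$ fixes $(X,f)$ and $x\in X$, then $x^{-1}gx\in\Lambda$ fixes $f(x)$, so $g=e$.
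\end{pf}

We shall often use a consequence of Tarski's transfer principle: if a semialgebraic set is defined over a real closed subfield of $\mr$, its points with coordinates in that subfield are dense in it. The next proof is a cut and project construction, carried out in a semidirect product.

\begin{prop}\label{build}
If $\mg$ is of algebraic type and $\bG$ has a $k$-structure, then some $\cX(F,C)$ has an invariant probability measure.
\end{prop}

\begin{pf}
Delone sets of finite type pull back under coverings, so we may assume that $\mg=\bG(\mr)^0$. Take a Levi decomposition $\bG=\bU\rtimes\bL$ over $k$, and let $L=\bL(\mr)^0$. By Borel's theorem \cite{Bo1}, the reductive group $L$ has a cocompact lattice $\Lambda$, which is finitely generated. By Weil's theorem \cite{We}, every homomorphism $\Lambda\to L$ close to the inclusion has discrete cocompact image. The $k$-points of ${\rm Hom}(\Lambda,\bL)$ are dense in its real points. So we may assume that $\Lambda\subset\bL(K)$, for a real number field $K$ over which the decomposition is defined.

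Write the adeles of $K$ as $\ma=\mr\times\ma'$, and set
$$P=\bU(\mr)\rtimes\Lambda,\qquad J=\bU(\ma)\rtimes\Lambda=\bU(\ma')\rtimes P,\qquad \Delta=\bU(K)\rtimes\Lambda .$$
Since $\bU(K)$ is discrete and cocompact in $\bU(\ma)$, the group $\Delta$ is a cocompact lattice in $J$. Choose compact sets $W\subset\bU(\ma')$ and $C_0\subset P$ with $J=\Delta WC_0$. For $y\in\Delta\backslash J$ put
$$X_y=\{p\in P:\ yp\in\Delta\backslash\Delta W\}.$$
Then $X_yC_0=P$ and $X_{yp}=p^{-1}X_y$.

If $p,p'\in X_y$, then $Wp^{-1}p'W^{-1}$ contains an element of $\Delta$, whose projection to $P$ is $p^{-1}p'$. So $X_y^{-1}X_y$ lies in the projection $F$ of $\Delta\cap WPW^{-1}$. This set is locally finite, because $\Delta\cap WQW^{-1}$ is finite for every compact $Q\subset P$.

Finally, $P\backslash\mg=\Lambda\backslash L$ is compact and has an invariant probability measure. Hence the induced $\mg$-space $(\Delta\backslash J)\times_P\mg$ has one too. The equivariant Borel map $(y,g)\mapsto g^{-1}X_y$ sends this space into $\cX(F,C)$, for a suitable $C$.
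\end{pf}

\section{Derivations and fields of definition}

\subsection{Descent}

We extend derivations $\partial$ of the field $\mr$ to $\mc$ by $\partial i=0$, and apply them coordinatewise to matrices and tensors. The common kernel of all derivations of $\mr$ is $k$.

The structure defining $E$ is o-minimal \cite{vdD}, and the complex exponential is definable in it on every disc of integer radius. We need two standard consequences of o-minimality.
\begin{itemize}
\item The $E$-points are dense in every set definable over $E$.
\item For every real $x\notin E$ there is a derivation that vanishes on $E$, does not vanish at $x$, and satisfies $\partial e^z=e^z\partial z$ for all $z\in\mc$; see \cite{FK}. One completes $x$ to a basis of $\mr$ for definable closure, writes each real number as a definable function of basis elements, and differentiates with respect to $x$.
\end{itemize}
A derivation satisfying $\partial e^z=e^z\partial z$ is called {\it exponential}.

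\begin{lem}\label{descent}
Let $\cD$ be a set of derivations of $\mr$, with common kernel $K$. Let $\bH\subset GL_N$ be a connected algebraic group over $k$, with real Lie algebra $\fh$. If $\mu\in\mr^N$ satisfies $\partial\mu\in\fh\mu$ for all $\partial\in\cD$, then the orbit $\bH(\mr)\mu$ meets $K^N$.
\end{lem}

\begin{pf}
Let $I$ be the ideal of real polynomials vanishing on the orbit. Write $f^\partial$ for the result of applying $\partial\in\cD$ to the coefficients of $f$. For $f\in I$ and $h\in\bH(k)$,
$$0=\partial\big(f(h\mu)\big)=f^\partial(h\mu)+df_{h\mu}(h\,\partial\mu)=f^\partial(h\mu),$$
since $h\,\partial\mu$ is tangent to the orbit. As $\bH(k)$ is dense in $\bH(\mr)$, we get $f^\partial\in I$.

Take the reduced echelon basis of the elements of $I$ of degree at most $m$. If $f$ is in this basis, then $f^\partial\in I$ has all its pivot coordinates equal to zero, so $f^\partial=0$. Thus $I$ is generated over $K$. The field $K$ is algebraically closed in $\mr$, hence real closed, so the $K$-points are dense in the real zero set of $I$. The real orbit is open in this set: the complex orbit is open in its closure, and the real orbit is open among the real points of the complex one.
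\end{pf}

Let $\mu$ be the tensor of structure constants of $\fg$ in a basis $(e_i)$. We regard $\partial\mu$ as an alternating map $\fg\times\fg\to\fg$. It is a $2$-cocycle, as one sees by applying $\partial$ to the Jacobi identity. It is a coboundary if, for some linear map $\alpha:\fg\to\fg$,
$$\partial\mu(\xi,\xi')=d\alpha(\xi,\xi'):=[\alpha\xi,\xi']+[\xi,\alpha\xi']-\alpha[\xi,\xi'].$$
This says that $\partial\mu\in\gl(\fg)\mu$, a condition independent of the basis.

\begin{lem}\label{group}
Let $\fg$ be the Lie algebra of a connected linear algebraic $\mr$-group $\bG$. If $\partial\mu$ is a coboundary for every derivation $\partial$, then $\bG$ has a $k$-structure.
\end{lem}

\begin{pf}
Take a Levi decomposition $\bG=\bU\rtimes\bL$, so that $\fg=\fu\oplus\fl$. Real reductive groups and their algebraic representations are all defined over $k$. So we may fix $k$-structures on $\bL$ and on the $\bL$-module $\fu$, and use $k$-bases of $\fl$ and $\fu$. Only the bracket $\mu_\fu$ of $\fu$ may fail to be $k$-rational. It is $\bL$-invariant, and hence so is $\partial\mu_\fu$.

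Let $\partial\mu=d\alpha$. Consider the ideal
$$\fn=\{\xi\in\fg:\ \tr(\ad\xi_1\cdots\ad\xi_m\,\ad\xi)=0\ \text{ for all } m\geq0 \text{ and all } \xi_j\in\fg\}.$$
It contains $\fu$, and its elements are $\ad$-nilpotent. So $\fn\cap\fl$ is a nilpotent ideal of $\fl$. It is therefore central in $\fl$ and consists of semisimple elements, which forces $\ad(\fn\cap\fl)=0$.

Apply $\partial$ to the trace identities defining $\fn$, written for basis vectors with $\xi\in\fu$. Since $\partial(\ad e_i)=\ad(\alpha e_i)+[\ad e_i,\alpha]$, we obtain $\alpha(\fu)\subset\fn$. The $\fl$-component of $\alpha|_\fu$ thus takes central values, and $\partial\mu_\fu=d\alpha_\fu$, where $\alpha_\fu$ is the $\fu$-component. As $\bL$ is reductive, we may replace $\alpha_\fu$ by its $\bL$-invariant part.

Now apply Lemma \ref{descent} to the centralizer of $\bL$ in $GL(\fu)$. It gives an $\bL$-equivariant change of coordinates that makes $\mu_\fu$ rational over $k$.
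\end{pf}

\subsection{Averaging on a solenoid}

A nonzero derivation of $\mr$ is unbounded on every interval. It is nevertheless bounded on the finitely many values of the return cocycle over a compact set, and this allows us to average it. Hochschild and Wigner \cite{HW} use a cocompact lattice in a similar way, to pass from abstract to continuous splittings of group extensions; compare also \cite{Hae}.

\begin{prop}\label{average}
Suppose that $\mg$ carries a solenoid, and embed $\fg$ in $\gl_n(\mr)$. Let $\partial$ be a derivation of $\mr$. If $\partial$ is exponential, or if $\fg$ is the Lie algebra of an algebraic subgroup of $GL_n$, then $\partial\mu$ is a coboundary.
\end{prop}

\begin{pf}
Let $\rho:\tilde\mg\to GL_n(\mr)$ integrate the embedding, and write $g\cdot v=\rho(g)v\rho(g)^{-1}$ for $v\in\gl_n$.

\noindent{\it Step 1: two crossed homomorphisms.} Define a linear map $\eta:\fg\to\gl_n$ by $\eta(e_i)=\partial e_i$. Then $\partial\xi\equiv\eta\xi\pmod\fg$ for all $\xi\in\fg$. Applying $\partial$ to $[e_i,e_j]=\sum_l\mu_{ij}^le_l$ gives
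$$\partial\mu=d\eta .$$
So $\eta$ is a $1$-cocycle modulo $\fg$, and it integrates to a smooth crossed homomorphism $\bar z:\tilde\mg\to\gl_n/\fg$. On the other hand, $z(g)=\partial(\rho(g))\rho(g)^{-1}$ satisfies $z(gh)=z(g)+g\cdot z(h)$, though it need not be continuous.

\noindent{\it Step 2: $z\equiv\bar z$ modulo $\fg$.} Write $\xi\in\fg$ in complex Jordan form, $\xi=P(D+J)P^{-1}$, with $D$ diagonal and $J$ a nilpotent matrix of zeros and ones. Let $\delta(x)=e^{-x}\partial(e^x)-\partial x$, an additive function on $\mc$, and apply it to the diagonal entries of $D$. Then
$$z(\exp\xi)=\int_0^1e^{s\xi}(\partial\xi)e^{-s\xi}\,ds+P\,\delta(D)\,P^{-1}.$$
Indeed, with $Q=(\partial P)P^{-1}$ we have $\partial\xi=[Q,\xi]+P(\partial D)P^{-1}$, and both sides equal $Q-e^\xi Qe^{-\xi}+P\,\partial(e^D)e^{-D}P^{-1}$.

Modulo $\fg$, the integral is $\bar z(\exp\xi)$. If $\partial$ is exponential, the last term is zero. If $\fg$ is algebraic, then $\fg\otimes\mc$ contains $PD'P^{-1}$ for every diagonal $D'$ whose entries satisfy all the integer linear relations between those of $D$ \cite[\S7]{Bo2}. So the last term, which is real, lies in $\fg$. Since $\exp\fg$ generates $\tilde\mg$, the claim follows.

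\noindent{\it Step 3: averaging.} The pairs $(v,g)$ with $v\equiv\bar z(g)\pmod\fg$ form a closed subgroup $\hat\mg$ of $\gl_n\rtimes\tilde\mg$. By Step 2, $g\mapsto(z(g),g)$ is an abstract homomorphism into $\hat\mg$. Take $b$ and $c$ as in (5), with values in $\tilde\mg$, and lift $b$ to a bounded Borel map $\hat b:M\to\hat\mg$. Define $y(x,g)\in\gl_n$ by
$$\big(y(x,g),g\big)=\hat b(x)^{-1}\,\big(z(c(x,g)),\,c(x,g)\big)\,\hat b(xg).$$
The map $y$ is Borel, and by (5) it is bounded when $g$ stays in a compact set. It satisfies
$$y(x,gh)=y(x,g)+g\cdot y(xg,h),\qquad y(x,g)\equiv\bar z(g)\pmod\fg .$$

The radical $R$ of $\tilde\mg$ is solvable, so it preserves a probability measure $m$ on $M$. Then $g\mapsto\int y(x,g)\,dm(x)$ is a Borel crossed homomorphism $R\to\gl_n$, and is therefore smooth. Its differential $\beta:\fr\to\gl_n$ satisfies $d\beta=0$ and $\beta\equiv\eta\pmod\fg$. Hence $\eta-\beta$ maps $\fr$ into $\fg$, and $\partial\mu=d(\eta-\beta)$ on $\fr\times\fr$.

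\noindent{\it Step 4: from the radical to $\fg$.} By Whitehead's lemmas, $H^2(\fg/\fr,\fg^{\fr})$ and $H^1(\fg/\fr,H^1(\fr,\fg))$ vanish. The Hochschild--Serre spectral sequence \cite{HS} then shows that the restriction $H^2(\fg,\fg)\to H^2(\fr,\fg)$ is injective. By Step 3, the class of $\partial\mu$ is zero.
\end{pf}

\begin{teo}\label{exist}
If a connected Lie group $\mg$ contains a Delone set of finite type, then $\fg$ has a basis with structure constants in $E$. Such groups therefore fall into countably many local isomorphism classes.

If $\mg$ is of algebraic type, the following are equivalent:
\begin{itemize}
\item[(i)] $\mg$ contains a Delone set of finite type;
\item[(ii)] $\mg$ contains a repetitive, strongly aperiodic one;
\item[(iii)] there is a $\mg$-solenoid;
\item[(iv)] there is a $\mg$-solenoid with a $\mg$-invariant probability measure;
\item[(v)] $\bG$ has a structure over a real number field;
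\item[(vi)] $\fg$ has a basis with algebraic structure constants.
\end{itemize}
\end{teo}

\begin{pf}
For every $\mg$, conditions (i), (ii) and (iii) are equivalent, by Proposition \ref{free} and the remarks before it. The first assertion follows from Ado's theorem, Proposition \ref{average} and Lemma \ref{descent}, with $\bH=GL(\fg)$ and $\cD$ the set of exponential derivations vanishing on $E$.

Let $\mg$ be of algebraic type. Under (iii), every $\partial\mu$ is a coboundary by Proposition \ref{average}. Under (vi), $\partial\mu=0$ in a suitable basis. In both cases Lemma \ref{group} gives (v). Propositions \ref{build} and \ref{free} show that (v) implies (iv). Finally, (iv) implies (iii) and (v) implies (vi) trivially.
\end{pf}

\section{$\mg$-branched manifolds over a number field}

\subsection{Deforming the return times}

Let $F_0\subset\mg$ be finite. A map $\theta$ from $F_0$ to a group is {\it multiplicative} if $\theta(g)\theta(h)=\theta(gh)$ whenever $g,h,gh\in F_0$. The next lemma is a laminated form of the Ehresmann--Weil--Thurston deformation principle. The larger group $\mg'$ is needed only in Section 6.

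\begin{lem}\label{deform}
Let $M$ be a $\mg$-solenoid, and let $\mg$ be a closed subgroup of a connected Lie group $\mg'$. There is a finite set $F_0$, with $F\cap B_{3r}\subset F_0\subset F$, having the following property. Given $\epsilon>0$, every multiplicative $\theta:F_0\to\mg'$ close enough to the inclusion yields smooth maps $D_t:\mg\to\mg'$, $t\in T$, such that:
\begin{itemize}
\item[(a)] $D_t(gv)=D_t(g)D_{tg}(v)$ for $g\in X_t$ and $v\in\mg$;
\item[(b)] $D_t(g)=\theta(g)$ for $g\in X_t\cap B_{3r}$;
\item[(c)] the restriction of $D_t$ to any compact set is locally constant in $t$;
\item[(d)] $D_t^{-1}dD_t$ is everywhere within $\epsilon$ of the inclusion $\fg\to\fg'$.
\end{itemize}
If $\theta$ is the inclusion, so is each $D_t$. If $\mg'=\mg$ and $\epsilon<1$, the $D_t$ are diffeomorphisms.
\end{lem}

\begin{pf}
Choose $R\geq3r$ such that $\pi_1(B_R)\to\pi_1(\mg)$ is onto, and let $F_0=F\cap B_{2R}$. Take a smooth function $\phi\geq0$ supported in $B_{2r}$ and positive on $B_r$. Take a smooth $\chi:\mg\to[0,1]$ supported in $B_{\epsilon_0}$, with $\chi(e)=1$. Set
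$$w_t(v)=\phi(v)\prod_{g\in X_t\setminus\{e\}}\big(1-\chi(g^{-1}v)\big).$$
The balls $gB_{\epsilon_0}$, $g\in X_t$, are disjoint. So for each $v$ the weights $w_{th}(h^{-1}v)$, $h\in X_t$, have a positive sum. For $v=e$, only the weight of $h=e$ is nonzero.

For $v\in B_R$, let $\psi_t(v)$ be the center of mass \cite{Ka} of the points $\theta(h)h^{-1}v$ with these weights, for a left invariant metric on $\mg'$. It is defined, and smooth in $(\theta,v)$, when $\theta$ is near the inclusion, because all these points are then near $v$. The map $\psi_t$ is locally constant in $t$, and it tends to the inclusion in the $C^1$ topology as $\theta$ does. We have $\psi_t(e)=e$, and multiplicativity gives
$$\psi_t(gv)=\theta(g)\psi_{tg}(v)\qquad(g\in X_t;\ \ v,\,gv\in B_R).$$

Consequently the pullbacks of the Maurer--Cartan form of $\mg'$ by the maps $v\mapsto\psi_{tg}(g^{-1}v)$, $g\in X_t$, agree on the overlaps of the balls $gB_R$. They define a $\fg'$-valued form $\omega_t$ on $\mg$, which satisfies the Maurer--Cartan equation. Its monodromy is trivial on $\pi_1(B_R)$, hence trivial. So $\psi_t$ extends to a map $D_t$ on $\mg$ with $D_t^{-1}dD_t=\omega_t$.

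Properties (b), (c) and (d) hold by construction. The two sides of (a) have the same logarithmic derivative in $v$, and agree at $v=e$. If $\mg'=\mg$ and $\epsilon<1$, then (d) and completeness make $D_t$ a covering map. On $B_R$ it is close to the inclusion, so it is onto on $\pi_1$, and is a diffeomorphism.
\end{pf}

\subsection{Projective limits}

A {\it $\mg$-branched manifold} is a compact metrizable space $S$ with a finite open cover $(U_i)$ and continuous {\it charts} $\varphi_i:U_i\to\mg$ such that:
\begin{itemize}
\item $U_i$ is a finite union of relatively closed {\it sheets}, each mapped homeomorphically by $\varphi_i$ onto the same open ball $V_i$;
\item the {\it gluing elements} $\varphi_i(x)\varphi_j(x)^{-1}$ are locally constant on $U_i\cap U_j$.
\end{itemize}
It is {\it defined over} a subgroup $\Lambda$ if all gluing elements lie in $\Lambda$. A {\it face} is an open subset of $S$ identified with a domain of $\mg$ by a homeomorphism that reads locally in the charts as a left translation. We write $size(S)\geq n$ if $S$ is the closure of finitely many disjoint faces, each containing a ball of radius $n$. A {\it strong $\mg$-submersion} is a continuous surjection between branched manifolds that maps a neighborhood of each point into a single sheet, and reads there as a left translation.

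The next proposition follows the construction of \cite{BG}. We give a proof in order to follow the gluing elements, and to avoid assuming that Voronoi cells are polyhedra, a difficulty pointed out in \cite{Han}.

\begin{prop}\label{limit}
Let the return times of $M$ lie in a subgroup $\Lambda$. Then $M=\varprojlim(S_n,\tau_n)$, where the $S_n$ are $\mg$-branched manifolds defined over $\Lambda$ with $size(S_n)\geq n$, and the $\tau_n$ are strong $\mg$-submersions compatible with the charts. If $p_n:M\to S_n$ is the projection and $x\in M$, the map $g\mapsto p_n(xg)$ reads locally as a left translation and is injective on $B_n$.
\end{prop}

\begin{pf}
Cover $B_r$ by finitely many balls $V_i$ with $V_iV_i^{-1}\cap F=\{e\}$. The open sets $O_i=TV_i\cong T\times V_i$ cover $M$. Put $\varphi_i(tv)=v$. Then $\varphi_i\varphi_j^{-1}$ is continuous with values in $F$, hence locally constant. For a finite clopen partition $\cP$ of $T$, write $x\approx_\cP y$ if $x$ and $y$ belong to the same sets $O_i$ and, in each of them, $x=tv$ and $y=t'v$ with $t,t'$ in one atom of $\cP$.

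\noindent{\it Step 1: cells.} Fix $n$ and $\cP$. By freeness, $T$ splits into finitely many clopen sets with no return time in $B_{2n}\setminus\{e\}$. Go through them in turn, keeping the points at leaf distance at least $2n$ from those already kept. This gives a clopen set $T'$ that meets every leaf in a $2n$-separated set.

For $t\in T'$, let $Q_t$ be the closed Voronoi cell of $e$ in $\{g:tg\in T'\}$, and let $Q_t^\circ$ be the cell defined by strict inequalities. These cells are bounded and locally constant in $t$. The set $Q_t^\circ$ contains $B_n$. It is star-shaped and dense in $Q_t$, because geodesics do not branch.

Split $T'$ into clopen sets $A_j$ so small that the cells are constant on $A_j$, equal to $Q_j$ and $Q_j^\circ$, and that $tv\approx_\cP t'v$ for $t,t'\in A_j$ and $v\in Q_j$. Let $\sim$ be the equivalence relation generated by these pairs $(tv,t'v)$. It implies $\approx_\cP$.

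\noindent{\it Step 2: the quotient.} Only finitely many $g\in F$ are such that some $gQ_j$ meets some $V_i$. Choose a clopen partition $\cP'$ so that, for these $g$, each condition $tg\in A_j$ depends only on the atom of $t$. Then $\approx_{\cP'}$ implies $\sim$.

Let $a,a'$ be atoms of $\cP'$ and $v\in V_i$. A generating pair joins $av$ to $a'v$ exactly when $v\in gQ_j$ for some $g,j$ with $ag\cup a'g\subset A_j$. This is a closed condition on $v$. There are finitely many atoms, so $\sim$ is closed, and $S=M/\!\sim$ is compact metrizable.

The sets $O_i$ are saturated, and the charts $\varphi_i$ descend to $S$. The sheets are the images of the sets $aV_i$, and the faces are the images of the sets $A_jQ_j^\circ$. So $S$ is defined over $\Lambda$, and $size(S)\geq n$.

\noindent{\it Step 3: the limit.} Apply this to partitions $\cP_n$ whose mesh tends to zero, with $\cP_{n+1}$ finer than $\cP_n'$. Then $\sim_{n+1}$ implies $\sim_n$, which defines $\tau_n$. For an atom $a$ of $\cP_{n+1}$, the set $aV_i$ is open and saturated for $\sim_{n+1}$, and its image in $S_n$ is one sheet. So $\tau_n$ is a strong $\mg$-submersion.

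The maps $p_n$ separate points, so they identify $M$ with the projective limit. Finally, $p_n$ is injective on each $xB_n$ provided that no atom of $\cP_n$ has a nontrivial return time in $\bigcup_iV_iB_{2n}V_i^{-1}$. By freeness we may require this.
\end{pf}

\subsection{$\mg$-solenoids and number fields}

\begin{teo}\label{main}
Let $\mg$ be of algebraic type, let $M$ be a $\mg$-solenoid and let $\epsilon>0$. There exist a real number field $K$, a $K$-structure on $\bG$ and an $\epsilon$-deformation $M'$ of $M$ such that:
\begin{enumerate}
\item all return times of $M'$ lie in $\mg_K$;
\item $M'$ is a projective limit, under strong $\mg$-submersions, of $\mg$-branched manifolds $S_n$ that are all defined over $\mg_K$, and its action reads in their charts as right multiplication;
\item $size(S_n)\geq n$, and every ball of radius $n$ in a leaf embeds in $S_n$;
\item $M$ and $M'$ have the same transverse invariant measures.
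\end{enumerate}
If $\mg$ is any simply connected Lie group, the same holds with $\mg_K$ replaced by $\mg_{(E)}$, for some $E$-form of $\fg$.
\end{teo}

\begin{pf}
Let $F_0$ be given by Lemma \ref{deform} with $\mg'=\mg$. We first find multiplicative maps $\theta$, arbitrarily close to the inclusion, with values in the required subgroup.

Let $\mg$ be of algebraic type. By Theorem \ref{exist}, $\bG$ has a $k$-structure. The multiplicative maps $F_0\to\bG(\mr)$ are then the real points of a variety over $k$. As in \cite{SW}, we approximate the given point $\pi|_{F_0}$, here by a $k$-point. Lift it to a map $\theta:F_0\to\mg$ close to the inclusion. Since $\ker\pi$ is discrete, $\theta$ is multiplicative. Its finitely many values lie in $\mg_K$ for some number field $K$.

Let $\mg$ be simply connected. Theorem \ref{exist} gives an $E$-form, which we embed in $\gl_n(E)$. The resulting representation $\rho$ of $\mg$ has discrete kernel. Write each element of $F_0$ as a product of exponentials, and let the exponents vary in a bounded rational box. The equations $\rho\theta(g)\rho\theta(h)=\rho\theta(gh)$ on the exponents are definable over $E$, since the Jordan form defines the matrix exponential on bounded sets. A nearby $E$-point gives a multiplicative $\theta:F_0\to\mg_{(E)}$.

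In both cases, take the diffeomorphisms $D_t$ of Lemma \ref{deform} and set
$$(tv)*h=t\,D_t^{-1}\big(D_t(v)h\big)\qquad(t\in T;\ v,h\in\mg).$$
By (a), this does not depend on how the point is written as $tv$. It defines a free action with the same leaves. By (c) and (d) the action is continuous, $T$ is a transversal for it, and it is an $\epsilon$-deformation when $\theta$ is close enough to the inclusion.

The new return times are the elements $D_t(g)$ with $g\in X_t$. By (a), (b) and (4), they lie in the group generated by $\theta(F_0)$. This proves 1, and Proposition \ref{limit} gives 2 and 3. Finally $tg=t*D_t(g)$, with $D_t(g)$ locally constant in $t$. So the two actions have locally the same return maps on $T$, which proves 4.
\end{pf}

\section{The number field as a topological invariant}

\subsection{Model sets with generic windows}

Let $K\neq\mq$ be a real number field, and let $\fn_K$ be a non-abelian nilpotent Lie algebra over $K$. Write $\fn_K\otimes_\mq\mr=\fn\oplus\fh$, where $\fn=\fn_K\otimes_K\mr$ and $\fh$ comes from the other archimedean places. Let $N$ and $H$ be the corresponding simply connected groups, and let $d=\dim H$.

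By Malcev's theory \cite[Chapter II]{Ra}, there is a cocompact lattice $\Delta\subset N\times H$ whose logarithms span $\fn_K$ over $\mq$. Both projections $\delta\mapsto\delta_N$ and $\delta\mapsto\delta_H$ are injective on $\Delta$. The image of $\Delta$ is dense in $H/[H,H]$, and hence in $H$. We let $\Delta$ act on $N$ and on $H$ by left translations.

Choose a polynomial $P$ on $H$, of degree at most $2d$ in exponential coordinates and close to $\|h\|^{2d}-1$, such that
\begin{equation}\label{generic}
\#\{\delta\in\Delta:\ P(\delta h)=0\}\leq d\quad\text{for every }h\in H.
\end{equation}
This is possible. Such polynomials take arbitrary values at $d+1$ distinct points. So, for distinct $\delta_0,\dots,\delta_d$, the pairs $(P,h)$ with all $P(\delta_jh)=0$ form a submanifold of codimension $d+1$, whose projection to the space of polynomials is a null set.

Let $Y$ be the set of pairs $(h,\sigma)\in H\times\{0,1\}^\Delta$ such that $\sigma(\delta)=1$ when $P(\delta h)<0$, and $\sigma(\delta)=0$ when $P(\delta h)>0$. The group $\Delta$ acts on $Y$ by $\gamma(h,\sigma)=(\gamma h,\sigma(\cdot\,\gamma))$. The projection $Y\to H$ is proper and onto. By (\ref{generic}), two points of a fiber differ in at most $d$ coordinates.

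Moreover, $\sigma$ determines $h$. Indeed, if $(h,\sigma)$ and $(ha,\sigma)$ lie in $Y$, then by density the closure $W$ of $\{P<0\}$ satisfies $Wa\subset W$. Since $W$ is compact and nonempty, $a=e$. So compact subsets of $Y$ embed in $\{0,1\}^\Delta$.

It follows that $\Delta\backslash(N\times Y)$ is an $N$-solenoid, with transversal $\{e\}\times\{\sigma(e)=1\}$. The return times of $(h,\sigma)$ form the model set $\{\delta_N^{-1}:\sigma(\delta)=1\}\subset\exp\fn_K$. Let $M_K$ be a minimal subset; it is the hull of a repetitive Delone set of finite type. From now on, $Y$ denotes the closed invariant subset for which $M_K=\Delta\backslash(N\times Y)$. By density it still maps onto $H$.

The next proof adapts the homoclinic argument of Schmidt \cite{Sch}, Chung--Jiang \cite{CJ} and Cohen \cite{Co}.

\begin{lem}\label{rigid}
Let $\Pi$ be a discrete group, and let $c:\Delta\times Y\to\Pi$ be continuous, with $c(\gamma\delta,y)=c(\gamma,\delta y)c(\delta,y)$. Then there are a continuous map $b:Y\to\Pi$ and a homomorphism $\rho:\Delta\to\Pi$ with $b(\delta y)c(\delta,y)b(y)^{-1}=\rho(\delta)$.
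\end{lem}

\begin{pf}
Choose $r$ and a bounded open set $Q\subset H$ with $N\times H=\Delta(B_r\times Q)$. Put $\Delta_h=\{\delta:\delta h\in Q\}$, and place each $\delta\in\Delta_h$ at the point $\delta_N^{-1}$ of $N$. The open $r$-balls around these points cover $N$. The number of these points in a ball of given radius is bounded independently of the ball and of $h$.

Call two elements of $\Delta_h$ adjacent if their distance is less than $3r$. They are then of the form $\delta$ and $\gamma\delta$, with $\gamma$ in a fixed finite set. There is a finite set $\Phi\subset\Delta$ such that, for these $\gamma$ and for $y=(h,\sigma)$ over $\overline Q$, the value $c(\gamma,y)$ depends only on $\sigma|_\Phi$.

Let $y,y'$ lie over the same $h$, and set $A(\delta)=c(\delta,y)^{-1}c(\delta,y')$. Call $\delta\in\Delta_h$ bad if $\delta y$ and $\delta y'$ differ on $\Phi$. There are at most $d\,|\Phi|$ bad elements. If $\delta$ is not bad, then $A$ takes the value $A(\delta)$ at all elements adjacent to $\delta$.

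Enclose the $r$-ball around each bad element in a translate of a closed Euclidean ball of exponential coordinates. Whenever two of these translates meet, replace them by a single larger one. We end with at most $d\,|\Phi|$ disjoint smooth balls of uniformly bounded diameter. Their complement is path connected, since $\dim N\geq2$. A path in the complement is shadowed by a chain of adjacent elements that are not bad. Hence $A$ takes a single value $a(y,y')$ on all but $m$ elements of $\Delta_h$, where $m$ does not depend on $y,y'$.

The value $a(y,y')$ is the majority value of $A$ on any $2m+1$ elements of $\Delta_h$. Since $Q$ is open, $a$ is locally constant on the set of pairs lying in a common fiber. Also
$$a(y,y')a(y',y'')=a(y,y''),\qquad a(\gamma y,\gamma y')=c(\gamma,y)a(y,y')c(\gamma,y')^{-1}.$$

On the finite fiber through a point $y_0$ put $b=a(y_0,\cdot)$, and extend $b$ to a locally constant function near this fiber. By properness, $a(y,y')=b(y)^{-1}b(y')$ on all nearby fibers. Two such local solutions differ by left multiplication by a locally constant function of $h$. As $H$ is simply connected, there is a global solution $b$. The second identity shows that $b(\gamma y)c(\gamma,y)b(y)^{-1}$ is constant on fibers. It is thus a locally constant function on $H$, hence a constant $\rho(\gamma)$.
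\end{pf}

\subsection{Optimality of the field}

\begin{teo}\label{sharp}
The minimal $N$-solenoid $M_K$ has its return times in $\exp\fn_K$, and:
\begin{enumerate}
\item if $M_K$ is homeomorphic to an $N$-solenoid with return times in $\exp\fn'_{K'}$, where $\fn'_{K'}$ is any form of $\fn$ over a field $K'\subset\mr$, then $K\subset K'$;
\item $M_K$ is not a bundle with totally disconnected fibers over any manifold.
\end{enumerate}
\end{teo}

\begin{pf}
Let $\hat M\to M_K$ be a principal covering with discrete group $\Pi$. Since $N$ is contractible and $Y$ is zero-dimensional, the map $N\times Y\to M_K$ has a lift $s$ to $\hat M$. We have $s(\delta n,\delta y)=c(\delta,y)s(n,y)$ for a continuous cocycle $c$. By Lemma \ref{rigid}, we can choose $s$ equivariant for a homomorphism $\rho:\Delta\to\Pi$.

In each case we produce a simply connected nilpotent group $N'$ of the same dimension as $N$, a $K'$-form $\fn'_{K'}$ of its Lie algebra, a homomorphism $\rho:\Delta\to\exp\fn'_{K'}$, and a continuous equivariant map $f:N\times Y\to N'$ that is proper on each $N\times\{y\}$.

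In case 1, take $N'=N$, and let $\Pi=\exp\fn'_{K'}$ with the discrete topology. Consider the charts $(O_i,\varphi_i)$ of the second solenoid, as in the proof of Proposition \ref{limit}. Their gluing elements define a principal $\Pi$-covering. The maps $(x,\lambda)\mapsto\lambda\varphi_i(x)$ on $O_i\times\Pi$ fit together into an equivariant map to $N$, which is a homeomorphism on each lifted leaf. A homeomorphism of solenoids preserves the leaves and their manifold topology, since the path components of open sets form a basis for that topology. Composing with $s$ therefore gives $f$.

In case 2, suppose that $M_K$ fibers over a manifold $B$. Then $B$ is compact and connected, and each leaf is a universal cover of it. Pull back the covering $\tilde B\to B$. We get $\rho:\Delta\to\pi_1(B)$ and an equivariant map $N\times Y\to\tilde B$ that is a homeomorphism on each $N\times\{y\}$. So the nilpotent group $\rho(\Delta)$ acts freely, properly and cocompactly on $\tilde B\cong N$. It is therefore torsion-free, of cohomological dimension $\dim N$. Hence it is a lattice in a group $N'$ of that dimension, and it spans a form over $K'=\mq$. Since $N'$ is contractible, there is a continuous equivariant map $\tilde B\to N'$, necessarily proper. This gives $f$.

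By Malcev's theorem, $\rho$ extends to a Lie homomorphism $N\times H\to N'$. For $y$ over $h$, the function $\rho(n,h)^{-1}f(n,y)$ is $\Delta$-invariant, hence bounded. So $\rho|_N$ is proper. It is then injective, and an isomorphism by dimension. Let $\alpha$ be its differential. The group $\rho(H)$ commutes with $\rho(N)=N'$, so it is central.

The differential of $\rho$ maps the $\mq$-span of $\log\Delta$ into $\fn'_{K'}$. Hence, for every $\xi\in\fn_K\subset\fn$, the vector $\alpha(\xi)$ is $K'$-rational modulo the center. Take $\xi$ not central and $\lambda\in K$. Modulo the center, the nonzero vector $\alpha(\xi)$ and its multiple $\lambda\alpha(\xi)$ are both $K'$-rational, so $\lambda\in K'$. This proves 1. In case 2 it gives $K=\mq$, a contradiction.
\end{pf}

For the Heisenberg group every $K\neq\mq$ is allowed, so the degree of the field in Theorem \ref{main} cannot be bounded in terms of $\mg$. Also, by Theorem \ref{exist}, every non-abelian simply connected nilpotent group that carries a solenoid is of the form $N$ above. So each of them carries a minimal solenoid that does not fiber over a manifold with totally disconnected fibers.

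\section{Appendices}

One might hope that conditions (iii) and (vi) of Theorem \ref{exist} are equivalent for all connected Lie groups. Both implications fail.

\subsection{Solenoids without algebraic structure constants}

\begin{prop}
Let $\mg=\mr^2\rtimes\mr$, where $s\in\mr$ acts by ${\rm diag}(2^s,3^s)$. Then $\mg$ carries a solenoid, and $\fg$ has no $k$-form.
\end{prop}

\begin{pf}
Let $a$ be the element $s=1$. As in the binary tiling of the hyperbolic plane, set $X=\bigcup_{j\in\mz}a^j\mz^2$. This set is relatively dense, and $X^{-1}X\subset\bigcup_ja^j(6^{-|j|}\mz^2)$ is locally finite. So Proposition \ref{free} applies. For $\xi$ outside the ideal $\mr^2$, the nonzero eigenvalues of $\ad\xi$ have ratio $\log3/\log2$. This number is transcendental by the Gelfond--Schneider theorem, so there is no $k$-form.
\end{pf}

\subsection{Integer structure constants without solenoids}

Let $\mg'$ be the group of affine maps of $\mc$, written $(u,z)$ with linear part $u$ and translation part $z$. For $\alpha\in\mr$, let $\mg_\alpha$ be the subgroup where $u=e^{(1+i\alpha)s}$, $s\in\mr$. We use the coordinates $(s,z)$ and the left invariant metric $ds^2+e^{-2s}|dz|^2$, which is that of hyperbolic $3$-space.

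\begin{teo}
The group $\mg_\alpha$ carries a solenoid if and only if $e^{(1+i\alpha)s}$ is algebraic for some real $s\neq0$. In particular $\mg_1$, whose Lie algebra has integer structure constants, contains no Delone set of finite type.
\end{teo}

\begin{pf}
Suppose that $u=e^{(1+i\alpha)s}$ is algebraic and $s\neq0$. Let $K=\mq(u,i)$, with adeles $\ma=\mc\times\ma'$. The proof of Proposition \ref{build} applies to $P=\mc\rtimes\langle u\rangle$, $J=\ma\rtimes\langle u\rangle$ and $\Delta=K\rtimes\langle u\rangle$, and Proposition \ref{free} gives a solenoid.

Conversely, let $M$ be a solenoid. It has an invariant probability measure $m$, since $\mg_\alpha$ is solvable. Take $F_0$ from Lemma \ref{deform}, and view the inclusion as a point $\theta_0$ of $(\mc^*\times\mc)^{F_0}$. Let $Z$ be its Zariski closure over $\overline\mq$. This variety is irreducible, and smooth at its generic point $\theta_0$. Every $\theta\in Z$ extends to a homomorphism $\langle F\rangle\to\mg'$.

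\noindent{\it Step 1: an area estimate.} Let $\theta\in Z$ be close to $\theta_0$, and apply Lemma \ref{deform} with $\epsilon=1/4$. Then $D_t=\theta$ on $X_t$. For $x=tv$ put $D_x(g)=D_t(v)^{-1}D_t(vg)$. This is well defined and continuous, and $D_x(gh)=D_x(g)D_{xg}(h)$.

Write $D_x=(A_x,f_x)$ and $w_x=e^{-s}|A_x|$. By (d), the forms $dA_x/A_x$ and $df_x/A_x$ are within $1/4$ of $(1+i\alpha)ds$ and $e^{-(1+i\alpha)s}dz$ respectively. In particular $w_x(s,z)\leq e^{(1+|s|)/4}$ for $|z|\leq1$.

Pull back the area form of $\mc$ by $f_x$. On the disc $\{s\}\times\{|z|\leq1\}$, this closed form is at least $w_x^2/2$ times the Euclidean area form in $z$. On the cylinder $\{s\leq0,\ |z|=1\}$, it is bounded in absolute value by $2w_x^2e^{s}\,ds\,|dz|$, which has a uniformly bounded integral. By Stokes' theorem, there is a constant $C$ such that
$$\frac1\pi\int_{|z|\leq1}w_x(s,z)^2\leq C\qquad(x\in M,\ s\leq0).$$
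The function $g\mapsto\int\log w_x(g)\,dm(x)$ is a continuous homomorphism, so it equals $\kappa s$ for some $\kappa=\kappa(\theta)$. Jensen's inequality gives $2\kappa s\leq\log C$ for all $s\leq0$. Hence $\kappa(\theta)\geq0=\kappa(\theta_0)$.

\noindent{\it Step 2: the minimum principle.} Let $a$ be the element $(s,z)=(1,0)$. The return cocycle $c(\cdot,a)$ takes finitely many values $g_j$, with probabilities $p_j$ that do not depend on $\theta$. The linear part $u_j(\theta)$ of $\theta(g_j)$ is an invertible regular function on $Z$, defined over $\overline\mq$. Where $c(x,a)=g_j$, the cocycle identity gives
$$\log|u_j(\theta)|=\log|A_x(a)|+\ell(xa)-\ell(x),\qquad \ell(x)=\log|A_x(b(x)^{-1})| .$$
The function $\ell$ is bounded. Integrating, we get $\sum_jp_j\log|u_j(\theta)|=1+\kappa(\theta)$. This pluriharmonic function has a local minimum at $\theta_0$, so it is constant near $\theta_0$. Thus $\sum_jp_j\,du_j/u_j=0$ on $Z$.

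Write $p_j=\sum_ln_{lj}r_l$, with integers $n_{lj}$ and real numbers $r_l$ linearly independent over $\mq$. Put $v_l=\prod_ju_j^{n_{lj}}$, so that $\sum_lr_l\,dv_l/v_l=0$. Taking residues along any prime divisor of a normal projective model of $Z$ gives $\sum_lr_l\,{\rm ord}(v_l)=0$. So the $v_l$ have no zeros or poles. They are constants, and therefore algebraic numbers. Each $v_l=v_l(\theta_0)$ has the form $e^{(1+i\alpha)s_l}$, and $\sum_lr_ls_l=1$. Hence some $s_l$ is nonzero, as required.

Finally, if $e^{(1+i)s}$ were algebraic with $s\neq0$, its modulus $e^s$ would be algebraic too. This contradicts the Gelfond--Schneider theorem.
\end{pf}

\end{document}
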